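# WEAKLY CONSONANT INVERSE SEMIGROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two inverse semigroups have isomorphic tight groupoids. Exel solved this problem for isomorphisms that also preserve the spectral order, and we remove that requirement. We define *weak consonances* by finitary conditions on covers, and show that they are exactly the homomorphisms inducing isomorphisms of tight groupoids. Two inverse semigroups then have isomorphic tight groupoids if and only if both admit weak consonances into a third one.

We also prove that weak consonances are exactly the homomorphisms inducing isomorphisms of tight C\*-algebras. This follows from a theorem about arbitrary étale groupoids, which answers a question of de Castro and Meyer: an actor inducing an isomorphism of full C\*-algebras is an isomorphism. For reduced C\*-algebras the same holds when the domain groupoid is Hausdorff or has amenable isotropy, and it fails in general.

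## 1. Introduction

The tight groupoid $G_\tau(S)$ of an inverse semigroup $S$ was introduced by Exel [**5**] as a reduction of Paterson's universal groupoid [**13**]. It links many combinatorial objects to their groupoid C\*-algebras [**14**] and Steinberg algebras [**15**]. Every second countable ample groupoid is a tight groupoid [**6**], but the inverse semigroup it comes from is far from unique. One would therefore like to know:

> *Which inverse semigroups have isomorphic tight groupoids?*

This is the question behind [**7**]. There Exel equips $G_\tau(S)$ with a partial order, the *spectral order*, and singles out a class of homomorphisms called *consonances*. His main theorem [**7**: 9.5] says that $G_\tau(S_1)$ and $G_\tau(S_2)$ are isomorphic *as ordered topological groupoids* if and only if there are consonances $S_1\to T\leftarrow S_2$, for some $T$.

The spectral order is additional structure. It is not determined by the topological groupoid (Example 8.1), and it plays no part in the construction of the associated algebras. Our purpose is to answer the question without it.

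The first obstacle occurs for semilattices. Given a tight homomorphism $h$, Exel characterizes when the dual map $\hat h$ between tight spectra is order-injective, and he leaves the characterization of injectivity as an open problem [**7**: Section 5]. We solve it in (3.3). Two further conditions, dealing with non-idempotent elements, then lead to the notion of a *weak consonance* (4.1). Its definition mentions only elements and finite subsets of the two semigroups.

Let $\Delta_s\subseteq G_\tau(S)$ be the slice associated to $s$, and let $v_s$ be its characteristic function. We say that $h$ *induces* an isomorphism between two groupoid algebras if some isomorphism between them sends $v_s$ to $v_{h(s)}$, for every $s$. Our first main result is (6.1).

**Theorem.** *For any homomorphism $h:S\to T$ of inverse semigroups, the following are equivalent:*

- (i) *$h$ is a weak consonance,*
- (ii) *some isomorphism of topological groupoids $G_\tau(S)\to G_\tau(T)$ maps each $\Delta_s$ onto $\Delta_{h(s)}$,*
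- (iii) *$h$ induces an isomorphism $C^*(G_\tau(S))\to C^*(G_\tau(T))$,*
- (iv) *$h$ induces an isomorphism of Steinberg algebras over some, or equivalently every, nonzero commutative unital ring.*

Consonances are the weak consonances for which the isomorphism in (ii) also respects the spectral order (4.4). The answer to the question above is (7.3).

**Theorem.** *For inverse semigroups $S_1$ and $S_2$, the following are equivalent:*

- (i) *$G_\tau(S_1)$ and $G_\tau(S_2)$ are isomorphic as topological groupoids,*
- (ii) *$S_1$ and $S_2$ are joined by a zig-zag of weak consonances,*
- (iii) *there are weak consonances $S_1\to T\leftarrow S_2$, for some $T$,*
- (iv) *$S_1$ and $S_2$ are joined by a zig-zag of homomorphisms inducing isomorphisms of tight C\*-algebras.*

For $T$ we use the tight completion of Lawson and Vdovina [**10**], whose work already shows that this completion and the tight groupoid determine one another. What is new is the description of the homomorphisms involved. The diagram in (iii) can be neither shortened nor reversed (Example 8.2).

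The hardest point is the implication (iii)⇒(ii) of the first theorem. An isomorphism induced by $h$ maps the diagonal subalgebra *into* the diagonal subalgebra, but there is no evident reason for it to be onto, since diagonals need not be maximal abelian.

This is an instance of a problem about *actors*, the groupoid morphisms of Buneci and Stachura [**3**]. De Castro and Meyer [**4**: Section 3] ask whether an actor $G\to H$ between étale groupoids must be an isomorphism when it induces an isomorphism $C^*(G)\to C^*(H)$. They treat the case in which $G$ is Hausdorff and effective [**4**: Theorem 3.6]. Neshveyev [**12**: Lemma 3.7] treats the case in which the map between unit spaces is already known to be a homeomorphism. In (5.10) we answer the question affirmatively for all étale groupoids.

The idea is to transport a regular representation of $G$ to $H$. This produces an invariant measure on a fiber of the map between unit spaces, and with it an invariant random subgroup of an isotropy group of $G$. This random subgroup turns out to be locally finite, so it lies in the amenable radical by [**1**, **2**]. Averaging over the radical then shows that the measure is a point mass.

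The method also applies to reduced C\*-algebras, provided the subgroups of $G$ lying in the closure of the unit space are amenable. Every non-amenable group gives a counterexample when this proviso is dropped (Example 8.3).

Our references for inverse semigroups and tight groupoids are [**5**, **7**, **13**]. No countability assumptions are made.

## 2. Preliminaries

**All inverse semigroups and semilattices have a zero, and all homomorphisms preserve it.**

Let $E$ be a semilattice. We write $e\perp f$ when $ef=0$, and otherwise we say that $e$ and $f$ *intercept*. A finite set $C$ of elements below $e$ is a *cover* for $e$ if every nonzero $p\le e$ intercepts some member of $C$. Thus the empty set covers only $0$. A finite set $C\subseteq E$ is an *outer cover* for $e$ if $\{ec:c\in C\}$ is a cover for $e$.

The *tight spectrum* $\widehat E_\tau$ consists of the nonzero homomorphisms $x:E\to\{0,1\}$ such that, whenever $C$ covers $e$ and $x(e)=1$, one has $x(c)=1$ for some $c\in C$. It is locally compact and Hausdorff under pointwise convergence, and the sets $D_e=\{x:x(e)=1\}$ are compact and open. By [**7**: 2.8, 2.11, 2.13],

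$$D_p\ne\varnothing \text{ for } p\neq0,\text{ and every nonempty open set contains such a } D_p. \tag{2.1}$$

It follows that

$$C \text{ is an outer cover for } e \iff D_e\subseteq\bigcup_{c\in C}D_c. \tag{2.2}$$

**2.3. Lemma.** *Let $\mathcal F$ be a family of compact open sets that covers a Hausdorff space and separates its points. Then every compact open set lies in the ring of sets generated by $\mathcal F$.*

*Proof.* Given $z\ne z'$, some member of the ring contains $z$ but not $z'$. Let $K$ be compact and open, and let $z\in K\cap V$, with $V\in\mathcal F$. As $V\setminus K$ is compact, intersecting $V$ with finitely many members of the ring gives a neighborhood of $z$ inside $K$. Finitely many such neighborhoods cover $K$. □

Let $S$ be an inverse semigroup with idempotent semilattice $E$. It acts on $\widehat E_\tau$ by $\theta_s(x)(e)=x(s^*es)$, for $x\in D_{s^*s}$, and $G_\tau(S)$ is the groupoid of germs $[s,x]$ of this action. Here $[s,x]=[s',x]$ if and only if $se=s'e$ for some $e\in E$ with $x\in D_e$.

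A *slice* is an open bisection. The sets $\Delta_s=\{[s,x]:x\in D_{s^*s}\}$ are compact slices covering $G_\tau(S)$. They satisfy $\Delta_s\Delta_t=\Delta_{st}$, $\Delta_e=D_e$, and

$$\Delta_s\cap\widehat E_\tau=\bigcup\{D_e:e\in E,\ e\le s\}. \tag{2.4}$$

An étale groupoid $G$ is assumed to have a locally compact Hausdorff unit space $X$, but $G$ itself need not be Hausdorff. We denote its domain and range maps by $d$ and $r$, we put $G_x=d^{-1}(x)$, and we write $G(x)$ for the isotropy group at $x$.

The convolution algebra $\mathcal C_c(G)$ is the span of the spaces $C_c(U)$, where $U$ ranges over the slices and functions are extended by zero. Its enveloping C\*-algebra is $C^*(G)$. The regular representation at $x$ acts on $\ell^2(G_x)$ by

$$\lambda_x(a)\delta_g=\sum_{g'\in G_{r(g)}}a(g')\,\delta_{g'g},$$

and $C_r^*(G)$ is the completion for the norm $\sup_x\|\lambda_x(a)\|$. By a *completion* of $\mathcal C_c(G)$ we shall mean one for a C\*-norm dominating the reduced norm. Every completion contains $C_0(X)$, and the evaluations $a\mapsto a(g)$ are bounded on it.

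**2.5. Lemma.** *For a subgroup $K\subseteq G(x)$, the functional $\omega_K(a)=\sum_{g\in K}a(g)$ extends to a state on $C^*(G)$. If $K$ is amenable, it extends to a state on $C^*_r(G)$.*

*Proof.* It is the vector state at the coset $K$ for the representation on $\ell^2(G_x/K)$ given by the same formula as $\lambda_x$. If $K$ is amenable, it is the pointwise limit of the vector states of $\lambda_x$ at the normalized characteristic functions of Følner sets in $K$. □

We call $C^*(G_\tau(S))$ the *tight C\*-algebra* of $S$. The *Steinberg algebra* of $G_\tau(S)$ over a ring $\mathbb K$ is the $\mathbb K$-span of the characteristic functions of the compact slices, under convolution.

**2.6. Lemma.** *The functions $v_s=1_{\Delta_s}$ span the Steinberg algebra of $G_\tau(S)$. The products $v_s\phi$, with $\phi\in C_c(\widehat E_\tau)$, span $\mathcal C_c(G_\tau(S))$, and the $v_s$ span a dense subspace of every completion.*

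*Proof.* By (2.3), the characteristic function of any compact open $V\subseteq\widehat E_\tau$ is an integer combination of the $v_e$. In particular the $v_e$ span a dense subspace of $C_0(\widehat E_\tau)$. A compact slice is a finite disjoint union of sets $\Delta_sV$, which gives the first assertion. A partition of unity gives the second, and the third follows. □

We shall need one substantial result about groups. Recall that the *amenable radical* of a group is its largest amenable normal subgroup.

**2.7. Theorem** ([**2**: Theorem 4.1]). *Let $\Gamma$ be a discrete group. Every tracial state on $C_r^*(\Gamma)$ vanishes on the elements of $\Gamma$ outside its amenable radical.*

## 3. Dual maps between tight spectra

▸ In this section we fix a semilattice homomorphism $h:E\to F$. We put $X=\widehat E_\tau$ and $Y=\widehat F_\tau$, and we let $\hat h(y)=y\circ h$, for $y\in Y$. In general $\hat h(y)$ may be zero, or fail to be tight.

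**3.1. Definition.** We shall say that $h$ is

- (a) *cover-exact* if, for every $e\in E$ and every finite set $C$ of elements below $e$, the set $C$ covers $e$ if and only if $h(C)$ covers $h(e)$;
- (b) *separating* if, for every $f\in F$, there is a finite set $C\subseteq E$ with the following property: whenever $0\ne p\le f$ and $q\perp f$, some member of $h(C)$ intercepts exactly one of $p$ and $q$.

The value $q=0$ is allowed in (b).

**3.2. Lemma.** *Let $p\mapsto Z_p$ be a homomorphism from $F$ to the semilattice of subsets of some set, with $Z_p\neq\varnothing$ for $p\ne0$. If every $Z_f$ lies in the ring of sets generated by the $Z_{h(e)}$, then $h$ is separating.*

*Proof.* Given $f$, choose a finite set $C\subseteq E$, closed under products, such that $Z_f$ lies in the ring generated by the $Z_{h(c)}$, for $c\in C$. Then these sets cover $Z_f$, and whether a point $z$ lies in $Z_f$ depends only on
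$$C_z=\{c\in C:z\in Z_{h(c)}\}.$$

Suppose that $0\ne p\le f$, that $q\perp f$, and that $p$ and $q$ intercept the same members of $h(C)$. The set $C'=\{c\in C:h(c)p\ne0\}$ is nonempty, so it has a minimal element $c$. Pick $z\in Z_{h(c)p}$ and $z'\in Z_{h(c)q}$.

If $c'\in C_z$, then $cc'\in C'$, so $c\le c'$ by minimality. Hence $C_z=\{c'\in C:c'\ge c\}$, and the same argument applies to $z'$. Thus $C_z=C_{z'}$, although $z\in Z_f$ and $z'\notin Z_f$. This is a contradiction. □

The next result solves the problem left open in [**7**: Section 5], where $h$ is assumed to be such that $\hat h(Y)\subseteq X$.

**3.3. Theorem.** *The homomorphism $h$ is separating if and only if $\hat h$ is injective and never takes the value zero.*

*Proof.* If $\hat h$ has these properties, the sets $D_{h(e)}$ cover $Y$ and separate its points. So $h$ is separating by (2.3) and (3.2).

Conversely, suppose that $h$ is separating. Let $y\in D_f$, choose $C$ for $f$ as in (3.1.b), and consider the open set
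$$W=\{z\in Y:z(h(c))=y(h(c))\text{ for all }c\in C\}.$$
If $p\ne0$ and $D_p\subseteq W$, then for $c\in C$ the element $h(c)$ intercepts $p$ exactly when $y(h(c))=1$. By (2.1) there is such a $p$ with $D_p\subseteq W\cap D_f$, and on replacing it by $pf$ we may assume that $p\le f$. Taking $q=0$ in (3.1.b), we see that $\hat h(y)\neq0$.

If $W\setminus D_f$ were nonempty, it would contain $D_q$ for some $q\ne0$. Then $q\perp f$, and $p$ and $q$ would intercept the same members of $h(C)$, which is impossible. So $W\subseteq D_f$. Consequently $\hat h(y')=\hat h(y)$ and $y(f)=1$ imply $y'(f)=1$, and injectivity follows by symmetry. □

**3.4. Corollary.** *The map $\hat h$ is a homeomorphism from $Y$ onto $X$ if and only if $h$ is cover-exact and separating.*

*Proof.* Whenever $\hat h(Y)\subseteq X$, the map $\hat h:Y\to X$ is continuous and satisfies $\hat h^{-1}(D_e)=D_{h(e)}$, so it is proper. If it is bijective, then $h$ is cover-exact by (2.2) and separating by (3.3).

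Conversely, assume both conditions. Each $\hat h(y)$ is nonzero by (3.3), and it is tight because $h$ sends covers to covers. So $\hat h$ is a proper continuous injection into $X$, and hence a closed embedding. Applying (3.1.a) to the empty set shows that $h(e)\neq0$ for $e\ne0$. The range of $\hat h$ therefore meets every nonempty $D_e$, and it is dense by (2.1). □

## 4. Weak consonances

▸ We now fix a homomorphism $h:S\to T$ of inverse semigroups, with idempotent semilattices $E$ and $F$, and we let $h^{\rm o}:E\to F$ be its restriction. The notations $X$, $Y$ and $\hat h$ refer to $h^{\rm o}$.

**4.1. Definition.** We shall say that $h$ is a *weak consonance* if

- (a) $h^{\rm o}$ is cover-exact,
- (b) $h^{\rm o}$ is separating,
- (c) whenever $s\in S$, $f\in F$ and $f\le h(s)$, there is a finite set $C$ of idempotents below $s$ such that $h(C)$ is an outer cover for $f$,
- (d) for every $t\in T$, there is a cover $C$ for $t^*t$ such that $tc\in h(S)c$, for all $c\in C$.

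Suppose that $\hat h(Y)\subseteq X$. For $s\in S$ and $y\in D_{h(s^*s)}$, put

$$\kappa\big([s,\hat h(y)],y\big)=[h(s),y]. \tag{4.2}$$

This is well defined, because $se=s'e$ implies $h(s)h(e)=h(s')h(e)$. Moreover $\hat h(\theta_{h(s)}(y))=\theta_s(\hat h(y))$, since both characters send $e$ to $y(h(s^*es))$. It follows that $[s,\hat h(y)]\cdot y=\theta_{h(s)}(y)$ defines an action of $G_\tau(S)$ on $Y$, and that
$$\kappa:G_\tau(S)\ltimes Y\to G_\tau(T)$$
is a continuous groupoid homomorphism which is the identity on $Y$.

**4.3. Theorem.** *The homomorphism $h$ is a weak consonance if and only if there is an isomorphism of topological groupoids $\Phi:G_\tau(S)\to G_\tau(T)$ such that $\Phi(\Delta_s)=\Delta_{h(s)}$, for all $s\in S$.*

*Proof.* If (a) and (b) hold, then $\hat h$ is a homeomorphism by (3.4), and (4.2) gives a groupoid homomorphism
$$\Phi\big([s,\hat h(y)]\big)=[h(s),y].$$
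It maps each $\Delta_s$ homeomorphically onto $\Delta_{h(s)}$, so it is a local homeomorphism.

On the other hand, an isomorphism as in the statement maps each $D_e$ onto $D_{h(e)}$, so its restriction to $X$ has inverse $\hat h$. Then (a) and (b) hold by (3.4), and the isomorphism is given by the formula above. It therefore suffices to assume (a) and (b), and to prove that $\Phi$ is injective exactly when (c) holds, and surjective exactly when (d) holds.

Being bijective on units, $\Phi$ is injective if and only if it sends no non-unit to a unit. This says that $\Delta_{h(s)}\cap Y\subseteq\Phi(\Delta_s\cap X)$, for all $s$. By (2.4), this inclusion reads
$$\bigcup_{f\in F,\ f\le h(s)}D_f\ \subseteq\bigcup_{e\in E,\ e\le s}D_{h(e)}.$$
It is equivalent to (c), by (2.2) and the compactness of $D_f$.

A germ $[t,y]$ lies in the range of $\Phi$ if and only if there are $s\in S$ and an idempotent $c\le t^*t$, with $y\in D_c$ and $tc=h(s)c$. (This equation forces $c\le h(s^*s)$, so the germ $[h(s),y]$ is defined.) Thus $\Phi$ is surjective if and only if each $D_{t^*t}$ is the union of the $D_c$ with $c\le t^*t$ and $tc\in h(S)c$. By (2.2) and compactness, this is (d). □

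**4.4. Remark.** A consonance in Exel's sense is the same thing as a weak consonance for which $\Phi$ is an order-isomorphism for the spectral orders. Indeed, a consonance gives such a $\Phi$ by [**7**: 2.25, 6.2, 8.5]. Conversely, if $\Phi$ is an order-isomorphism, then $h^{\rm o}$ is a consonance by [**7**: 5.7], and hence so is $h$ by [**7**: 7.3].

## 5. Actors inducing isomorphisms

▸ In this section $G$ and $H$ are arbitrary étale groupoids, with unit spaces $X$ and $Y$.

An *actor* from $G$ to $H$ is a continuous left action of $G$ on $H$ commuting with right translations. Equivalently, it consists of an action of $G$ on $Y$, with anchor map $\rho:Y\to X$, and a continuous homomorphism
$$\kappa:G\ltimes Y=\{(g,y):d(g)=\rho(y)\}\to H$$
which is the identity on $Y$. The action on $H$ is then $g\cdot\eta=\kappa(g,r(\eta))\,\eta$.

The map $\kappa$ commutes with the domain maps, so it is a local homeomorphism. The actor is an *isomorphism* if $\rho$ is a homeomorphism and $\kappa$ is bijective. In that case $g\mapsto\kappa(g,\rho^{-1}(d(g)))$ is an isomorphism of topological groupoids.

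An actor induces a \*-homomorphism from $C^*(G)$ to the multiplier algebra of $C^*(H)$. It takes values in $C^*(H)$ exactly when the actor is *proper*, meaning that $\rho$ is a proper map [**4**: Proposition 3.5]. So only proper actors concern us. For these, the induced map extends the \*-homomorphism $\pi:\mathcal C_c(G)\to\mathcal C_c(H)$ given by

$$\pi(a)(\eta)=\sum_{g\,:\ \kappa(g,d(\eta))=\eta}a(g). \tag{5.1}$$

For $y\in Y$, put
$$N_y=\{g\in G_{\rho(y)}:\kappa(g,y)=y\}.$$
This is a subgroup of $G(\rho(y))$. Since $\kappa$ is a homomorphism,

$$N_{g\cdot y}=gN_yg^{-1},\qquad\text{and}\qquad \kappa(g,y)=\kappa(g',y)\iff gN_y=g'N_y. \tag{5.2}$$

Since $\kappa$ is continuous and $Y$ is open in $H$, we also have that

$$\text{if a slice } U \text{ meets } N_y,\text{ then } U \text{ meets } N_z\text{ for all } z \text{ near } y. \tag{5.3}$$

**5.4. Hypothesis.** Through (5.9) we fix a proper actor, a completion $A$ of $\mathcal C_c(G)$, and a completion $B$ of $\mathcal C_c(H)$. We assume that $\pi$ extends to an isomorphism from $A$ onto $B$.

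**5.5. Lemma.** *The map $\kappa$ is surjective.*

*Proof.* If $\eta$ were outside its range, evaluation at $\eta$ would be a nonzero bounded functional on $B$ vanishing on the dense subspace $\pi(\mathcal C_c(G))$. □

By (5.2) and (5.5) we may identify $H_y$ with $G_{\rho(y)}/N_y$. For $a\in\mathcal C_c(G)$ and $f\in C_c(Y)$ we then have
$$\lambda_y(\pi(a))\,\delta_{gN_y}=\sum_{g'\in G_{r(g)}}a(g')\,\delta_{g'gN_y},\qquad \lambda_y(f)\,\delta_{gN_y}=f(g\cdot y)\,\delta_{gN_y}.$$

▸ We now fix $x\in X$. Let $\Gamma=G(x)$, and let $\Lambda=\lambda_x\circ\pi^{-1}$, a representation of $B$ on $\ell^2(G_x)$. Let $\mu$ be the Radon measure on $Y$ such that
$$\int f\,d\mu=\langle\Lambda(f)\delta_x,\delta_x\rangle,\qquad f\in C_c(Y),$$
and let $Z$ be its support.

**5.6. Lemma.** *One has $Z\subseteq\rho^{-1}(x)$, and $\mu$ is a $\Gamma$-invariant probability measure.*

*Proof.* For $\phi\in C_c(X)$ we have $\pi(\phi)=\phi\circ\rho$, so $\int\phi\circ\rho\,d\mu=\phi(x)$. Hence $\mu$ is a probability measure carried by $\rho^{-1}(x)$.

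Given $g\in\Gamma$, choose a slice $U\ni g$ and a function $u\in C_c(U)$ with $u(g)=1$. For $f\in C_c(Y)$, the element $\pi(u)^*f\pi(u)$ lies in $C_c(Y)$ and agrees with $y\mapsto f(g\cdot y)$ on $\rho^{-1}(x)$. Since $\lambda_x(u)\delta_x=\delta_g$, we get
$$\int f(g\cdot y)\,d\mu(y)=\langle\Lambda(f)\delta_g,\delta_g\rangle.$$
Right translation by $g$ is a unitary which commutes with $\lambda_x(A)=\Lambda(B)$ and sends $\delta_x$ to $\delta_g$. So the right-hand side equals $\int f\,d\mu$. □

**5.7. Lemma.** *Let $y\in Z$, and let $K$ be a finitely generated subgroup of $N_y$. Then there is $f\in C_c(Y)$, with $f(y)=1$, such that $\Lambda(f)\delta_x$ is a nonzero vector in $\ell^2(\Gamma)$ invariant under left translation by $K$. In particular, $K$ is finite.*

*Proof.* Let $g_1,\dots,g_n$ generate $K$. Choose slices $U_i$, and functions $u_i\in C_c(U_i)$ equal to $1$ on an open neighborhood $V_i\subseteq U_i$ of $g_i$. By (5.3), there is an open neighborhood $W$ of $y$ such that each $V_i$ meets $N_z$, for all $z\in W$. Take $f\in C_c(W)$ with $f(y)=1$. Then (5.1) gives $\pi(u_i)f=f$.

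Put $\xi=\Lambda(f)\delta_x$. We have $\|\xi\|^2=\int|f|^2d\mu>0$, because $y\in Z$. For $\phi\in C_c(X)$, the elements $\pi(\phi)$ and $f$ commute, so $\lambda_x(\phi)\xi=\phi(x)\xi$. This says that $\xi$ is supported on $\Gamma$.

On $\ell^2(\Gamma)$ the operator $\lambda_x(u_i)$ is left translation by $g_i$, and $\lambda_x(u_i)\xi=\Lambda(\pi(u_i)f)\delta_x=\xi$. So $\xi$ is $K$-invariant. A nonzero square-summable function cannot be invariant under an infinite group of translations, so $K$ is finite. □

The next step applies the principle that amenable invariant random subgroups lie in the amenable radical [**1**]. We derive it from (2.7), as is done in [**2**].

**5.8. Lemma.** *For every $y\in Z$, the group $N_y$ is contained in the amenable radical $R$ of $\Gamma$.*

*Proof.* For $g\in\Gamma$, the set $O_g=\{y\in Z:g\in N_y\}$ is open in $Z$ by (5.3). The function $\tau(g)=\mu(O_g)$ is invariant under conjugation, by (5.2) and (5.6). For $b$ in the group algebra of $\Gamma$, we have
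$$\sum_{g\in\Gamma}b(g)\tau(g)=\int_Z\omega_{N_y}(b)\,d\mu(y).$$
By (5.7), each $N_y$ in this integral is locally finite, hence amenable. So $\omega_{N_y}$ is a state on $C_r^*(\Gamma)$ by (2.5), and $\tau$ extends to a tracial state on $C_r^*(\Gamma)$.

If $g\notin R$, then $\mu(O_g)=0$ by (2.7). As $O_g$ is open in the support of $\mu$, it is empty. □

**5.9. Proposition.** *The set $Z$ consists of a single point $y_x$. This point is fixed by $\Gamma$, and $N_{y_x}$ is trivial.*

*Proof.* Fix $f\in C_c(Y)$ and $\varepsilon>0$. Choose $a\in\mathcal C_c(G)$ with $\|\pi(a)-f\|_B<\varepsilon$, and put $\alpha=\sum_{g\in R}a(g)$, a finite sum. Since $R$ is amenable, there is a nonempty finite set $L\subseteq R$ such that
$$\sum_{g\in R}|a(g)|\left(\frac{|gL\,\triangle\, L|}{|L|}\right)^{1/2}<\varepsilon.$$

Let $y\in Z$. By (5.8) we may regard $\ell^2(R/N_y)$ as a subspace of $\ell^2(G_x/N_y)$, and we denote the orthogonal projection onto it by $Q$. Define a unit vector $\xi\in\ell^2(R/N_y)$ by
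$$\xi(gN_y)=\left(\frac{|L\cap gN_y|}{|L|}\right)^{1/2}.$$
From the inequality $|\sqrt s-\sqrt t|^2\le|s-t|$ we obtain $\|g\xi-\xi\|^2\le|gL\,\triangle\,L|/|L|$, for all $g\in R$. Therefore
$$Q\,\lambda_y(\pi(a))\,\xi=\sum_{g\in R}a(g)\,g\xi$$
lies within $\varepsilon$ of $\alpha\xi$. The operator $\lambda_y(f)$ is diagonal, so $Q\lambda_y(f)\xi=\lambda_y(f)\xi$. It follows that $\|\lambda_y(f)\xi-\alpha\xi\|\le2\varepsilon$, that is,
$$\frac1{|L|}\sum_{g\in L}|f(g\cdot y)-\alpha|^2\le4\varepsilon^2.$$

Neither $L$ nor $\alpha$ depends on $y$. Integrating over $Z$ and using the invariance of $\mu$, we get
$$\int|f-\alpha|^2\,d\mu\le4\varepsilon^2.$$
Since $\varepsilon$ is arbitrary, $f$ is constant almost everywhere, and hence constant on $Z$. Since $f$ is arbitrary, $Z$ is a single point $y_x$, which is fixed by $\Gamma$ by (5.6).

Finally, if $f(y_x)=1$, then $\Lambda(f)\delta_x$ is a unit vector whose inner product with $\delta_x$ is $1$, so it equals $\delta_x$. By (5.7), every finitely generated subgroup of $N_{y_x}$ fixes $\delta_x$, and is therefore trivial. □

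We can now answer the question of de Castro and Meyer.

**5.10. Theorem.** *A proper actor from $G$ to $H$ is an isomorphism under either of the following conditions:*

- (i) *$\pi$ extends to an isomorphism from $C^*(G)$ onto $C^*(H)$;*
- (ii) *$\pi$ extends to an isomorphism from $C_r^*(G)$ onto $C_r^*(H)$, and every subgroup of an isotropy group of $G$ that lies in the closure of $X$ is amenable.*

The last requirement in (ii) holds when $G$ is Hausdorff, since $X$ is then closed. It also holds when all isotropy groups of $G$ are amenable.

*Proof.* In both cases (5.4) holds. For each $x\in X$, we obtain from (5.9) a point $y_x\in\rho^{-1}(x)$ such that $g\mapsto\kappa(g,y_x)$ is a bijection from $G_x$ to $H_{y_x}$. This bijection intertwines $\lambda_x$ with $\lambda_{y_x}\circ\pi$, and it restricts to an injective homomorphism from $G(x)$ to $H(y_x)$.

We first claim that, in case (ii), every $N_y$ is amenable. Let $Y_0$ be the set of all $y$ for which $N_y$ is trivial. It contains the $y_x$, and it is invariant by (5.2). If $f\in C_c(Y)$ vanishes on $Y_0$, then $\lambda_{y_x}(f)=0$, and so $\lambda_x(\pi^{-1}(f))=0$, for every $x$. As $\pi^{-1}(f)$ lies in $C_r^*(G)$, this gives $f=0$. Thus $Y_0$ is dense.

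By (5.3), every slice meeting $N_y$ now meets $N_z$ for some $z\in Y_0$, and so it contains a unit. Hence $N_y$ lies in the closure of $X$, which proves the claim.

Returning to both cases, let $y\in Y$, let $x=\rho(y)$, and put
$$K=\{\kappa(g,y_x):g\in N_y\}.$$
This is a subgroup of $H(y_x)$ isomorphic to $N_y$. By (2.5), together with the claim in case (ii), the functional $\omega_K$ is bounded on $B$. For $a\in\mathcal C_c(G)$, formula (5.1) gives
$$\omega_K(\pi(a))=\sum_{g\in N_y}a(g)=\pi(a)(y).$$
By density, $\omega_K$ coincides with evaluation at $y$. Applying both functionals to $f\in C_c(Y)$, we get $f(y_x)=f(y)$. Therefore $y=y_x$.

This shows that $\rho$ is bijective and that every $N_y$ is trivial. Being proper, $\rho$ is a homeomorphism, and $\kappa$ is bijective by (5.2) and (5.5). □

## 6. Weak consonances and tight algebras

We return to the notation of Section 4, and write $G=G_\tau(S)$ and $H=G_\tau(T)$.

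**6.1. Theorem.** *For any homomorphism $h:S\to T$, the following are equivalent:*

- (i) *$h$ is a weak consonance,*
- (ii) *some isomorphism of topological groupoids $G\to H$ maps each $\Delta_s$ onto $\Delta_{h(s)}$,*
- (iii) *$h$ induces an isomorphism $C^*(G)\to C^*(H)$,*
- (iv) *$h$ induces an isomorphism of Steinberg algebras over some, or equivalently every, nonzero commutative unital ring.*

*If every subgroup of $G$ lying in the closure of its unit space is amenable, one may add:*

- (v) *$h$ induces an isomorphism $C_r^*(G)\to C_r^*(H)$.*

*Proof.* The equivalence of (i) and (ii) is (4.3). Condition (ii) clearly implies (iii), (v), and (iv) for every ring. So let $\Theta$ be an isomorphism as in (iii), (v), or (iv) for some ring, and let us prove (ii).

By (2.2), a finite set $C$ of idempotents below $e$ covers $e$ if and only if the product of $v_e$ with all the $v_e-v_c$ vanishes. Since $\Theta$ is injective, $h^{\rm o}$ is cover-exact.

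By (2.6), the $v_{h(s)}$ span the codomain of $\Theta$, or a dense subspace of it. So they do not all vanish at any $y\in Y$, which means that $\hat h(y)\ne0$. Thus $\rho=\hat h$ maps $Y$ into $X$, and it is proper as in the proof of (3.4). Formula (4.2) therefore defines a proper actor, for which $\pi(v_s)=v_{h(s)}$. It suffices to show that this actor is an isomorphism, since the resulting map $G\to H$ sends $\Delta_s$ onto $\Delta_{h(s)}$.

*Cases* (iii) *and* (v). By continuity, $\Theta(\phi)=\phi\circ\rho=\pi(\phi)$ for $\phi\in C_c(X)$. So $\Theta$ extends $\pi$ by (2.6), and (5.10) applies.

*Case* (iv). Formula (5.1) makes sense over any ring, and it describes $\Theta$ by (2.6). Since $\Theta$ is onto, so is $\kappa$. Given $f\in F$, write $v_f=\pi(a)$. Then
$$v_f(y)=\sum_{\eta\in H_y}\pi(a)(\eta)=\sum_{g\in G_{\rho(y)}}a(g),$$
so $y(f)$ depends only on $\rho(y)$. Hence $\rho$ is injective, and it is a homeomorphism by (3.3) and (3.4).

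If $g\in N_y$, then (5.3) provides a compact slice $U\ni g$ with $\pi(1_U)=\pi(1_{d(U)})$. So $U=d(U)$, and $g$ is a unit. Thus $\kappa$ is injective. □

## 7. Weak consonance as an equivalence relation

**7.1. Definition.** Two inverse semigroups are *weakly consonant* if they are the ends of a finite sequence of inverse semigroups in which consecutive terms are joined by a weak consonance, in one direction or the other.

Let $\mathsf T(S)$ be the inverse semigroup of all compact slices of $G_\tau(S)$. This is the tight completion of [**10**]. In view of (4.3), the next result is a form of the main theorem of that paper; see also [**6**]. We give a direct proof.

**7.2. Proposition.** *The map $\Delta:S\to\mathsf T(S)$ is a weak consonance.*

*Proof.* The idempotents of $\mathsf T(S)$ are the compact open subsets of $X$. Among them, an outer cover for $V$ is just a finite family whose union contains $V$. So (4.1.a) follows from (2.2), and (4.1.b) follows from (2.3) and (3.2).

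If an idempotent $V$ is below $\Delta_s$, then $V\subseteq\Delta_s\cap X$. Hence (4.1.c) follows from (2.4) and compactness.

Finally, let $U\in\mathsf T(S)$. Each $g\in U$ lies in some $\Delta_s$, and any compact open neighborhood $V\subseteq d(U\cap\Delta_s)$ of $d(g)$ satisfies $UV=\Delta_sV$. Finitely many such $V$ cover $d(U)$, which proves (4.1.d). □

**7.3. Theorem.** *For inverse semigroups $S_1$ and $S_2$, the following are equivalent:*

- (i) *$G_\tau(S_1)$ and $G_\tau(S_2)$ are isomorphic as topological groupoids,*
- (ii) *$S_1$ and $S_2$ are weakly consonant,*
- (iii) *there are an inverse semigroup $T$ and weak consonances $S_1\to T\leftarrow S_2$,*
- (iv) *$S_1$ and $S_2$ are joined by a zig-zag of homomorphisms inducing isomorphisms of tight C\*-algebras.*

*Proof.* An isomorphism as in (i) gives an isomorphism $\mathsf T(S_2)\to\mathsf T(S_1)$. So (7.2) yields (iii), with $T=\mathsf T(S_1)$. Clearly (iii) implies (ii), and (ii) implies (i) by (4.3). Conditions (ii) and (iv) are equivalent by (6.1). □

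## 8. Examples

We first show that (7.3) applies to pairs that are not covered by [**7**: 9.5].

**8.1. Example.** Let $E=\{0,1,e_1,e_2,\dots\}$, where $1$ is a unit and the $e_n$ are pairwise orthogonal. Its tight spectrum is the one-point compactification $X=\mathbb N\cup\{\infty\}$, where $\infty$ is the character supported on $\{1\}$. The spectral order is the pointwise order on characters, so $\infty$ lies below every other point.

The tight characters of the Boolean algebra $\mathsf T(E)$ are its ultrafilters, so its spectral order is trivial. Thus $E$ and $\mathsf T(E)$ are weakly consonant by (7.2), but they are not consonant by [**7**: 9.5].

Next we show that the arrows in (7.3.iii), as well as those in [**7**: 9.5.iii], cannot be reversed.

**8.2. Example.** For $i=1,2$, let $S_i$ consist of the empty map and the partial homeomorphisms $uw\mapsto u'w$ of $\{0,1\}^{\mathbb N}$, where $u$ and $u'$ are words of a common length $n\equiv i \pmod 2$. The tight characters of either semigroup correspond to infinite words. Both tight groupoids are the tail equivalence relation, with trivial spectral order, so $S_1$ and $S_2$ are consonant.

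This groupoid has a unique invariant probability measure. For a nonzero idempotent $e\in S_i$, the measure of $D_e$ is $2^{-n}$, with $n\equiv i\pmod 2$.

Suppose that there were weak consonances $S_1\leftarrow P\to S_2$. By (4.3), the groupoid $G_\tau(P)$ would have a unique invariant probability measure. For any nonzero idempotent $e\in P$, the measure of $D_e$ would be both an odd and an even power of $1/2$, which is absurd. Taking $P=S_1$ or $P=S_2$, we also see that there is no weak consonance from either semigroup to the other.

Finally, the amenability hypothesis in (5.10.ii) and (6.1.v) cannot be relaxed to allow any non-amenable group. The splitting used below goes back to Khoshkam and Skandalis [**9**]; see also [**11**].

**8.3. Example.** Let $\Gamma$ be a non-amenable group, and let $E$ and $X$ be as in (8.1). Put
$$S=\Gamma\cup\{0,e_1,e_2,\dots\},\qquad ge_n=e_ng=e_n\quad(g\in\Gamma).$$
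Then $G=G_\tau(S)$ is a group bundle over $X$, with fiber $\Gamma$ at $\infty$ and trivial fibers elsewhere. The unit space is dense in $G$, so $G$ is not Hausdorff.

Let $T$ be the direct product $(\Gamma\cup\{0\})\times E$. Since $\{(1,0),(0,e)\}$ covers $(1,e)$, the groupoid $H=G_\tau(T)$ is the disjoint union of the group $\Gamma$ and the space $X$. In particular $H$ is Hausdorff. Define $h:S\to T$ by $h(g)=(g,1)$ and $h(e_n)=(0,e_n)$.

Both $C_r^*(G)$ and $C_r^*(H)=C_r^*(\Gamma)\oplus C(X)$ act faithfully on $\ell^2(\Gamma)\oplus\ell^2(\mathbb N)$. Writing $\lambda$ for the regular representation of $\Gamma$, the elements $v_g$ and $v_{h(g)}$ both act as $(\lambda(g),1)$, while $v_{e_n}$ and $v_{h(e_n)}$ both act as $(0,1_{\{n\}})$. So $v_s\mapsto v_{h(s)}$ extends to an embedding of $C_r^*(G)$ in $C_r^*(H)$.

By Kesten's criterion [**8**], there is a finitely supported probability measure $m$ on $\Gamma$ with $\|\lambda(m)\|<1$. The powers of $(\lambda(m),1)$ converge to $(0,1)$. The range of the embedding therefore contains $0\oplus C(X)$ and every $(\lambda(g),0)$, so it is all of $C_r^*(H)$.

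Thus $h$ induces an isomorphism of reduced C\*-algebras, although $G$ and $H$ are not even homeomorphic.
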